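# Sharp thresholds for binary and wild binary segmentation in nonparametric multivariate change point localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary segmentation (BS) and wild binary segmentation (WBS) underlie a large share of change point methods. We determine how strong a signal they need. Consider $T$ observations with changes of size at least $\kappa$, at least $\Delta$ apart, at noise level $\sigma$. The consistency threshold for $\kappa^2\Delta/\sigma^2$ is $(T/\Delta)^3$ for WBS and $(T/\Delta)^5$ for BS. Their localization errors exceed the optimal one by the factors $(T/\Delta)^3$ and $(T/\Delta)^4$. For multivariate Lipschitz densities, our upper and lower bounds match up to one logarithm. For Kolmogorov–Smirnov, kernel embedding and Gaussian mean statistics, they match up to constants when the number of changes is bounded. For changes of fixed size, the critical spacing is $T^{3/4}$ for WBS and $T^{5/6}$ for BS. In particular, the guarantees originally stated for the two algorithms by Fryzlewicz (2014) are false. The restriction to intervals of length of order $\Delta$, under which WBS is known to be nearly minimax optimal, cannot be removed.

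## 1 Introduction

Let $X_1,\dots,X_T\in\mathbb R^p$ be independent, with unknown laws $P_1,\dots,P_T$. Suppose there are integers $0=\eta_0<\eta_1<\dots<\eta_{K+1}=T$ such that
$$P_t\ne P_{t+1}\quad\text{exactly when}\quad t\in\{\eta_1,\dots,\eta_K\}.\tag{1}$$
The task is to recover $K$ and the change points $\eta_k$.

The standard approach is greedy. BS (Scott and Knott, 1974; Vostrikova, 1981) cuts the series where a two-sample statistic is largest and repeats on both parts. WBS (Fryzlewicz, 2014) also maximizes over a collection of subintervals, as does the greedy form of seeded binary segmentation (Kovács et al., 2023). Nonparametric methods of this kind include those of Matteson and James (2014), Madrid Padilla et al. (2019a, 2019b) and C. M. Madrid Padilla et al. (2023).

The statistical limits of the problem are well understood (Yu, 2020; Verzelen et al., 2023). They are attained or nearly attained by non-greedy rules (Baranowski et al., 2019; Pilliat et al., 2023). Less is known about the limits of the greedy algorithms. For BS, Venkatraman (1992) proved consistency at spacings $\Delta\ge T^{\beta}$ with $\beta>7/8$, and Cho (2016) treated a panel version with $\beta>6/7$. Fryzlewicz (2014, Theorems 3.1 and 3.2) stated that $\beta>3/4$ suffices for BS, and that logarithmic spacing suffices for WBS.

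Wang et al. (2020) reported errors in the proof for WBS. They recovered its conclusion when all the intervals have length $O(\Delta)$, which requires knowing $\Delta$. Without that restriction, Wang and Samworth (2018) obtained an error bound for a variant of WBS with an extra factor $(T/\Delta)^4$.

Our starting point is Madrid Padilla et al. (2019b). They show that WBS based on kernel density estimators is nearly minimax optimal for Lipschitz densities, again with intervals of length $O(\Delta)$. They note that dropping this restriction would cost a polynomial factor in $T/\Delta$ in their bounds. We prove that this cost is real and find its exponent. To our knowledge, no matching lower bounds were available for either algorithm, even for Gaussian means.

**Assumption 1 (Model setting).** The data satisfy (1). Every segment has length at least $\Delta$, an integer with $\Delta\ge10$. The $k$th change has size $\kappa_k\ge\kappa$, in one of the following senses.

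- *Model 1.* Each $P_t$ has a $C_{\rm Lip}$-Lipschitz density on $\mathbb R^p$, and $\kappa_k$ is the supremum distance between the densities on the two sides of $\eta_k$.
- *Model 2.* The laws are arbitrary. The size $\kappa_k$ is either the Kolmogorov–Smirnov distance, or the distance between the means of $\Phi(X)$. Here $\Phi$ is a fixed non-constant measurable map into the unit ball of a separable Hilbert space.
- *Model 3.* The $X_t$ are univariate Gaussian with variance one, and $\kappa_k$ is the absolute change in mean.

Constants $c,C,C_0,\dots$ may depend on $p$, $C_{\rm Lip}$, $\Phi$, and on the kernel and bandwidth constant chosen below. Since $\kappa$ is only a lower bound, we take it to be at most a small constant $\kappa_0\le1$, with $\kappa_0=1$ in Model 3. All of $K,\Delta,\kappa$ may vary with $T$. An estimator is *consistent* if, with probability tending to one, $\widehat K=K$ and $\max_k|\hat\eta_k-\eta_k|\le\epsilon$ for some $\epsilon=o(\Delta)$.

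### 1.1 Summary of the results

Let $L$ be the length of the longest interval searched, and put $R=L/\Delta$. Thus $L=T$ for BS and for unrestricted WBS. The noise level satisfies $\sigma^2\asymp\kappa^{-p}$ in Model 1, and $\sigma=1$ otherwise. Up to logarithms, the results are as follows.

| Method | Threshold for $\kappa^2\Delta/\sigma^2$ | Localization error | Critical $\Delta$ (fixed $\kappa$, $L=T$) |
|---|---|---|---|
| BS | $R^5$ | $\sigma^2R^4/\kappa^2$ | $T^{5/6}$ |
| WBS | $R^3$ | $\sigma^2R^3/\kappa^2$ | $T^{3/4}$ |
| Minimax benchmark | $1$ | $\sigma^2/\kappa^2$ | logarithmic |

- Theorem 1 proves the upper bounds. The argument is deterministic and works in any seminorm.
- Theorem 3 proves the lower bounds, using at most six change points. They hold for every threshold, including data-dependent ones.
- Corollary 4 combines the two. The remaining gap is a factor $\log T$ in Model 1 and $\log(K+2)$ in Models 2 and 3.
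- Proposition 2 shows that the loss of WBS comes only from false positives, which a pruning step removes.

Section 2 defines the algorithms and Section 3 states the results. All proofs are in the appendices.

## 2 Methodology

Each observation is turned into a real function $Y_t$ on an index set $\mathcal Z$. Such functions are measured by a seminorm $\|y\|=\sup_{z\in\mathcal D}|y(z)|$, where $\mathcal D\subset\mathcal Z$.

In Model 1 we follow Madrid Padilla et al. (2019b) and take
$$Y_t(z)=h^{-p}\,\mathsf k\{(z-X_t)/h\},\qquad \mathcal Z=\mathbb R^p,\qquad\mathcal D=\{X_1,\dots,X_T\}.$$
The kernel $\mathsf k$ is a Lipschitz probability density supported in the unit ball. The bandwidth is $h=c_h\kappa\le1$, with a fixed $c_h\le1/(8C_{\rm Lip})$. We set $\sigma^2=h^{-p}$ and $q=\lceil\sigma^2\log T\rceil$.

In Model 2, $Y_t(z)=\mathbf 1\{X_t\le z\}$ for $z\in\mathbb R^p$, or $Y_t(z)=\langle z,\Phi(X_t)\rangle$ for $z$ in the unit ball. In Model 3, $\mathcal Z$ is a single point and $Y_t=X_t$. In these two models, $\mathcal D=\mathcal Z$ and $\sigma=q=1$.

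**Definition 1 (CUSUM).** For an integer interval $(s,e]$ on which the $Y_i$ have average $\bar Y$, let
$$Z_t=\sum_{s<i\le t}(Y_i-\bar Y),\qquad w(t)=\sqrt{\frac{(t-s)(e-t)}{e-s}},\qquad \widetilde Y^{s,e}_t=\frac{\|Z_t\|}{w(t)}.$$
An integer $t$ is *admissible* if $s+q\le t\le e-q$.

Equivalently, $\widetilde Y^{s,e}_t$ is $w(t)$ times the distance between the averages to the left and to the right of $t$.

**Algorithm 1 (Greedy segmentation of $(s,e]$ with threshold $\tau$).**

1. Form the candidate intervals. For BS, the only candidate is $(s,e]$. For WBS, the candidates are the intersections of $(s,e]$ with the members of a fixed collection $\mathcal J$.
2. Maximize $\widetilde Y^{\alpha,\beta}_t$ over the candidates $(\alpha,\beta]$ and their admissible points $t$. Call the maximum $\lambda$ and a maximizing point $b$.
3. If there is no admissible point, or if $\lambda\le\tau$, stop. Otherwise output $b$, and repeat on $(s,b]$ and $(b,e]$.

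The algorithm starts from $(0,T]$. For BS, put $L=T$ and $r=4$. For WBS, let $L\ge\Delta$ bound the lengths in $\mathcal J$, and put $r=3$. In both cases,
$$R=L/\Delta,\qquad\Delta_*=\Delta R^{3-r}.$$
We call $\mathcal J$ *isolating* if for each $k$ it contains some $(\alpha,\beta]$ with both $\eta_k-\alpha$ and $\beta-\eta_k$ in $[\Delta/10,4\Delta/5]$.

**Remark 1.** Fryzlewicz (2014) uses as candidates the members of $\mathcal J$ contained in $(s,e]$. The proofs of Theorems 1 and 3 apply to that version without change. Madrid Padilla et al. (2019b) take $q\asymp h^{-p}$. The proofs cover that choice too, with $\log T$ replaced by $\log^2T$ in the results.

## 3 Theory

### 3.1 Greedy change point localization

Write $Y_t=\mu_t+\varepsilon_t$ with $\mu_t=\mathbb EY_t$, and $\varepsilon(I)=\sum_{t\in I}\varepsilon_t$. Put $\gamma=C_\gamma\sigma\sqrt{\log T}$ for a large constant $C_\gamma$. Let $\mathcal A$ be the event that
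$$\|\varepsilon(I)\|\le\gamma\sqrt{|I|}\quad\text{for all intervals with }|I|\ge q,\tag{2}$$
$$\kappa_k/2\le\|\mu_{\eta_k+1}-\mu_{\eta_k}\|\le\kappa_k\quad\text{and}\quad(q-1)\kappa_k^2\le\gamma^2\quad\text{for all }k.\tag{3}$$
Lemma 5 shows that $\mathbb P(\mathcal A)\ge1-2/T$ once $\kappa^2\Delta\ge C\gamma^2$.

A second event controls the noise next to the change points, at a level $\gamma_*\ge\gamma/R$ that may be smaller than $\gamma$. Put
$$d_k=\frac{7200\,\gamma_*^2R^r}{\kappa_k^2},\qquad\bar d=\frac{72\,\gamma_*^2\Delta R^3}{\tau^2}.$$
Let $\mathcal B$ be the event that $\|\varepsilon(I)\|\le\gamma_*|I|/\sqrt d$ for every $k$, every $d\in\{d_k,\bar d\}$, and every interval $I$ that has an endpoint at $\eta_k$ and length $|I|>d$.

**Theorem 1.** *Let Assumption 1 hold, and for WBS let $\mathcal J$ be isolating. Suppose that*
$$700\,\gamma_*R^{3/2}\le\tau<\kappa\sqrt{\Delta_*}/10.\tag{4}$$
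*Then the following hold on $\mathcal A\cap\mathcal B$, an event which equals $\mathcal A$ if $\gamma_*\ge\gamma$.*

*(i) Every output point is within $\bar d$ of a change point, and every change point is within $\bar d$ of an output point.*

*(ii) If also $\tau\ge700\,\gamma_*R^{r/2}$, which is automatic for WBS, then $\widehat K=K$ and $|\hat\eta_k-\eta_k|\le d_k$ for all $k$.*

A threshold as in (ii) exists when $\kappa^2\Delta\ge C\gamma_*^2R^{2r-3}$. The exponent $2r-3$ equals $3$ for WBS and $5$ for BS. In Model 1, taking $\gamma_*=\gamma$ shows that WBS achieves
$$|\hat\eta_k-\eta_k|\le CR^3\kappa_k^{-2}\kappa^{-p}\log T\qquad\text{whenever}\qquad\kappa^{p+2}\Delta\ge CR^3\log T.$$
For bounded $R$, this is the rate in Theorem 1 of Madrid Padilla et al. (2019b).

The proof uses only the inequalities defining $\mathcal A$ and $\mathcal B$. It therefore also applies to other norms and to dependent data whenever those inequalities hold.

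### 3.2 Greedy localization versus optimal localization

Here is the intuition behind the exponents. Take a short segment between two long ones, with its level halfway between theirs. A long interval has the largest CUSUM, and its best cut lies in the short segment. The observations there resemble both sides equally, so to first order nothing pushes the cut towards a change point.

Only the curvature of $w$ does so. On an interval of length $L$ with maximum $\lambda$, it supplies a drift of order $\lambda\Delta/L^{3/2}$ per step. The error is then of order $\sigma^2L^3/(\lambda\Delta)^2$. The winning value $\lambda$ can be as small as $\kappa\sqrt\Delta$ for WBS and $\kappa\sqrt{\Delta/R}$ for BS, which gives the factors $R^3$ and $R^4$.

A misplaced BS cut also leaves behind a fragment whose CUSUM is of order $\sigma R^2$. The threshold must exceed this value and stay below $\kappa\sqrt{\Delta/R}$. That gives $R^5$.

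For WBS the damage can be undone. Call a set of points *$\tau'$-flat* if WBS with threshold $\tau'$ stops at once on every segment that the set determines.

**Proposition 2.** *Let $\mathcal J$ be isolating, with intervals of any lengths, and let $\gamma\le\tau\le\kappa\sqrt\Delta/500$. On $\mathcal A$, any smallest $22\tau$-flat subset of the WBS output has exactly $K$ points, and its $k$th point is within $(154\tau/\kappa_k)^2$ of $\eta_k$.*

Such a subset is found by a shortest path computation on the output points. The construction combines the minimal segmentation principle of Frick et al. (2014) with candidate pruning as in Cho and Kirch (2022), and its rate is not new. It shows that the polynomial loss comes from keeping every greedy cut.

### 3.3 Lower bounds

In the next theorem, for WBS, $L$ is the length of a fixed interval $J$, and $\mathcal J$ is any collection with a member containing $J$. For BS, $J=(0,T]$. As before, $R=L/\Delta$.

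**Theorem 3.** *In each of Models 1–3, for every $\delta>0$ there are $c_\delta,C_\delta>0$ with the following property. Suppose that*
$$R\ge C_\delta\log T\qquad\text{and}\qquad m:=\sigma^2R^r/\kappa^2\le\Delta.$$
*Then there is a distribution satisfying Assumption 1 with $K\le6$, depending on neither $\delta$ nor $\mathcal J$, under which the following hold with probability at least $1-\delta-2/T$.*

*(i) Every maximizing point in the first step of Algorithm 1 is farther than $c_\delta m$ from all the change points.*

*(ii) For BS, if also $\kappa^2\Delta\le c_\delta\sigma^2R^5$, then no value of $\tau$ gives $\widehat K=K$ and $\max_k|\hat\eta_k-\eta_k|\le\Delta/4$.*

Part (i) concerns the first cut. It therefore applies to every procedure that keeps this cut, including those that know $K$ or select it by an information criterion along the greedy path. Adding more intervals does not help.

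For the resulting phase transition, let $\Lambda=\log T$ in Model 1 and $\Lambda=\log(K+2)$ in Models 2 and 3.

**Corollary 4.** *Let $T\to\infty$ with $\kappa^2L/\sigma^2\ge\log^7T$. For WBS, let $2\Delta\le L\le T$, and let $\mathcal J$ consist of at least $C(TL/\Delta^2)\log T$ independent uniform draws from the intervals of length at most $L$. Put*
$$\rho=\frac{\kappa^2\Delta}{\sigma^2R^3}\ \text{ for WBS},\qquad\rho=\frac{\kappa^2\Delta}{\sigma^2R^5}\ \text{ for BS}.$$

*(i) If $\rho/\Lambda\to\infty$, then Algorithm 1 with $\tau=\kappa\sqrt{\Delta_*}/20$ is consistent. If also $R^2\ge\log T$, then $\max_k\kappa_k^2|\hat\eta_k-\eta_k|=O_{\mathbb P}(\sigma^2R^r\Lambda)$.*

*(ii) If $\rho\to0$, there are distributions satisfying Assumption 1 with $K\le6$ under which, with probability tending to one, no value of $\tau$ gives $\widehat K=K$ and $\max_k|\hat\eta_k-\eta_k|\le\Delta/4$.*

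Take Model 3 with $\kappa=1$ and $L=T$. Then WBS fails if $\Delta=o(T^{3/4})$, and BS fails if $\Delta=o(T^{5/6})$, on signals bounded by $2$. This contradicts Theorems 3.2 and 3.1 of Fryzlewicz (2014) as published.

In Model 1, the estimator of Madrid Padilla et al. (2019b) with intervals of length up to $R\Delta$ needs $\kappa^{p+2}\Delta\gtrsim R^3$. It is therefore nearly optimal only if the interval length is matched to $\Delta$ up to logarithmic factors.

## Appendix A. Large probability events

**Lemma 5.** *If $C_\gamma$ is large enough and $\kappa^2\Delta\ge C\gamma^2$, then $\mathbb P(\mathcal A)\ge1-2/T$. In Models 2 and 3, $\mathbb P(\mathcal B)\ge1-CKe^{-c\gamma_*^2}$ for $\gamma_*\ge C$.*

*Proof.* **Models 2 and 3.** Here (3) holds by definition. We have $\mathbb E\|\varepsilon(I)\|\le C\sqrt{|I|}$. In the Hilbert and Gaussian cases this follows from orthogonality. For the Kolmogorov–Smirnov statistic it follows from symmetrization and Dudley's bound for VC classes, neither of which requires identical laws.

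Let $S_j$ be the sum of $j$ consecutive noise terms, going left or right from a fixed point. The bounded differences inequality, or Gaussian concentration, gives $\mathbb Ee^{s\|S_n\|}\le e^{Cs\sqrt n+Cs^2n}$ for $s>0$. Doob's inequality for the submartingale $e^{s\|S_j\|}$ then yields
$$\mathbb P\Big(\max_{j\le n}\|S_j\|>x\sqrt n\Big)\le e^{-cx^2},\qquad x\ge C.$$
A union bound gives (2). For $\mathcal B$, apply this inequality on each range $2^id<j\le2^{i+1}d$, $i\ge0$, with $x=\gamma_*2^{(i-1)/2}$. Then sum over $i$ and over the $4K$ choices of change point, side and $d$.

**Model 1.** Lipschitz densities are bounded by a constant and vanish at infinity. Boundedness gives $(q-1)\kappa_k^2\le\gamma^2$.

Fix $j$ and $I$, and condition on $X_j$. The variables $\varepsilon_t(X_j)$, $t\ne j$, are independent and centred, with absolute value and variance at most $C\sigma^2$. Also $|\varepsilon_j(X_j)|\le C\sigma^2$. By Bernstein's inequality, with probability at least $1-T^{-4}$,
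$$|\varepsilon(I)(X_j)|\le C\big(\sigma\sqrt{|I|\log T}+\sigma^2\log T\big).$$
For $|I|\ge q$ this is at most $\gamma\sqrt{|I|}$. A union bound gives (2) with probability at least $1-1/T$.

Let $g$ be the difference of the densities at $\eta_k$, and choose $z$ with $|g(z)|=\kappa_k$. On the ball of radius $\kappa_k/(8C_{\rm Lip})$ around $z$, we have $|g|\ge3\kappa_k/4$. Kernel smoothing changes $g$ by at most $2C_{\rm Lip}h\le\kappa/4$, and does not increase its supremum. So (3) holds at $\eta_k$ if this ball contains an observation. One of the two adjacent laws gives the ball mass at least $c\kappa^{p+1}$. The ball is therefore empty with probability at most $\exp(-c\Delta\kappa^{p+1})\le T^{-2}$. Summing over $k$ finishes the proof. ∎

## Appendix B. Change point detection lemmas and the proof of Theorem 1

Say that a noise sequence has *level* $g$ if it satisfies (2) with $g$ in place of $\gamma$. For adjacent intervals $I_1,I_2$ of lengths $x,y\ge q$, we then have
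$$\Big\|\frac{y\,\varepsilon(I_1)-x\,\varepsilon(I_2)}{x+y}\Big\|\le g\,\frac{y\sqrt x+x\sqrt y}{x+y}\le\sqrt2\,g\sqrt{\frac{xy}{x+y}}.\tag{5}$$
In particular, such noise changes any admissible CUSUM by at most $\sqrt2g$.

If $\eta_k$ lies within $d<\Delta$ of an end of an interval, we may *absorb* it. This means extending the mean on its inner side up to that end, and counting the difference as noise. The level rises by at most $\kappa_k\sqrt d$, because $\min(d,|I|)\le\sqrt{d|I|}$.

The next lemma is the main tool. It takes the place of the population analysis in Lemmas 2.2 and 2.6 of Venkatraman (1992), on which earlier proofs rely.

**Lemma 6.** *Let $b$ maximize $\widetilde Y^{s,e}_t$ over admissible $t$, with value $\lambda$, and put $n=e-s$. Let $t_0<b<t_1$, where each $t_i$ is admissible or an endpoint. Suppose that the mean is constant on $(t_0,t_1]$. Put $x=b-t_0$, $y=t_1-b$ and*
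$$B=\frac{y\,\varepsilon((t_0,b])-x\,\varepsilon((b,t_1])}{x+y}=\varepsilon((t_0,b])-\frac{x}{x+y}\,\varepsilon((t_0,t_1]).$$

*(i) We have $\lambda xy\le n^{3/2}\|B\|$.*

*(ii) If $t_0=s$, $y\ge q$ and the noise has level $g$, then $\lambda^2y\le8g^2(x+y)$. The mirror statement holds if $t_1=e$.*

*Proof.* Since the mean is constant on $(t_0,t_1]$, we have $Z_b=(yZ_{t_0}+xZ_{t_1})/(x+y)+B$. Moreover, $\|Z_b\|=\lambda w(b)$ and $\|Z_{t_i}\|\le\lambda w(t_i)$. Hence
$$\lambda\Gamma\le\|B\|,\qquad\text{where}\quad\Gamma=w(b)-\frac{y\,w(t_0)+x\,w(t_1)}{x+y}.$$
Differentiation gives $w''=-1/(4w^3)$. As $w\le\sqrt n/2$, we get $w''\le-2n^{-3/2}$, and so $\Gamma\ge xy\,n^{-3/2}$. This proves (i).

If $t_0=s$, then $w(t_0)=0$ and
$$w(b)^2-\Big(\frac{x}{x+y}\Big)^2w(t_1)^2=\frac{xy}{x+y}.$$
Since $w(b)\le\sqrt x$, it follows that $\Gamma\ge xy/\{2\sqrt x\,(x+y)\}$. Together with (5), this gives (ii). ∎

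From here until the end of the proof of Theorem 1, we work under its assumptions, on $\mathcal A\cap\mathcal B$. From (3), (4) and $\gamma\le\gamma_*R$,
$$\tau\ge700\gamma,\qquad\kappa\sqrt\Delta\ge7000\gamma,\qquad q-1\le d_k\le\bar d<\Delta/10.\tag{6}$$
These inequalities hold on $\mathcal A$ alone. The intervals in $\mathcal B$ thus have length at least $q$, which shows that $\mathcal A\subset\mathcal B$ when $\gamma_*\ge\gamma$.

**Lemma 7.** *Let $b$ maximize the CUSUM on an interval of length at most $L$, with value $\lambda>\tau$. Then some $\eta_k$ in the interior of that interval satisfies $|b-\eta_k|\le\bar d$. If $\lambda\ge\kappa_k\sqrt{\Delta_*}/10$ for this $k$, then $|b-\eta_k|\le d_k$.*

*Proof.* Assume that $b$ is not itself a change point. Absorb any change point within $q-1$ of an end. By (3), the noise now has level $3\gamma$, and all remaining change points are admissible. At least one remains, since $\lambda>3\sqrt2\gamma$.

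Let $t_0<b<t_1$ be the neighbours of $b$ among the remaining change points and the endpoints. Let $\eta_k$ be the nearest of these neighbours that is a change point. We claim that, for $d\in\{d_k,\bar d\}$,
$$|b-\eta_k|>d\quad\Longrightarrow\quad\lambda^2d<72\gamma_*^2\Delta R^3.\tag{7}$$

If the other neighbour is an endpoint, Lemma 6(ii) gives $\lambda^2|b-\eta_k|\le72\gamma^2L\le72\gamma_*^2\Delta R^3$.

If both neighbours are change points, suppose by symmetry that $\eta_k=t_0$. Then $d<x\le y$ and $y\ge\Delta/2$. The noise on $(t_0,t_1]$ has not been altered, so $\mathcal B$ gives $\|B\|\le2\gamma_*x/\sqrt d$. Lemma 6(i) then gives $\lambda^2d\le16\gamma_*^2\Delta R^3$. This proves (7).

The conclusion of (7) is false for $d=\bar d$, because $\lambda>\tau$. It is false for $d=d_k$ when $\lambda\ge\kappa_k\sqrt{\Delta_*}/10$. ∎

**Lemma 8.** *If $\min(\eta_k-s,\,e-\eta_k)\ge0.9\Delta$, then the maximum in Algorithm 1 on $(s,e]$ satisfies $\lambda\ge\kappa_k\sqrt{\Delta_*}/10>\tau$.*

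*Proof.* For WBS, the interval isolating $\eta_k$ is a candidate. By (3), (5) and (6), its CUSUM at $\eta_k$ is at least $(\kappa_k/2)\sqrt{\Delta/20}-\sqrt2\gamma\ge\kappa_k\sqrt\Delta/10$.

For BS, let $j=\lceil\Delta/2\rceil$. The points $\eta_k$ and $\eta_k\pm j$ are admissible, and
$$2Z_{\eta_k}-Z_{\eta_k-j}-Z_{\eta_k+j}=\sum_{\eta_k-j<i\le\eta_k}Y_i-\sum_{\eta_k<i\le\eta_k+j}Y_i.$$
The right side has norm at least $j\kappa_k/2-2\gamma\sqrt j\ge\kappa_k\Delta/5$. The left side has norm at most $2\lambda\sqrt T$. Hence $\lambda\ge\kappa_k\sqrt{\Delta/R}/10$. ∎

**Proof of Theorem 1.** (i) By Lemma 7, each output point is within $\bar d$ of a change point. Suppose that no output point is within $\bar d$ of $\eta_k$. Then none is within $0.9\Delta$ of it. By Lemma 8, the algorithm cannot have stopped on the final segment containing $\eta_k$, a contradiction.

(ii) We use the usual induction over segments (Fryzlewicz, 2014; Wang et al., 2020). Put $d_0=d_{K+1}=0$. Suppose that $|s-\eta_i|\le d_i$ and $|e-\eta_j|\le d_j$ for some $i<j$. It suffices to show that the algorithm stops on $(s,e]$ if $j=i+1$, and otherwise cuts within $d_k$ of some $\eta_k$ with $i<k<j$.

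Absorb $\eta_i$ and $\eta_j$ if they lie inside $(s,e)$. In each candidate, also absorb any change point within $q-1$ of an end. The resulting noise has level
$$g=3\gamma+2\sqrt{7200}\,\gamma_*R^{r/2}\le173\,\gamma_*R^{r/2}<\tau/4.$$
If $j=i+1$, no change point remains. Then $\lambda\le\sqrt2g<\tau$, and the algorithm stops.

If $j>i+1$, Lemma 8 gives $\lambda\ge\kappa_l\sqrt{\Delta_*}/10>\tau$ for every $l$ with $i<l<j$. Let $(\alpha,\beta]$ be the winning candidate, and let $\eta_k$ be given by Lemma 7. Then $i\le k\le j$. If $i<k<j$, that lemma gives $|b-\eta_k|\le d_k$, as required.

It remains to exclude $k=i$; the case $k=j$ is symmetric. If $k=i$, then $x=b-\alpha\le d_i+\bar d<\Delta/5$. Some change point of $(\alpha,\beta]$ remains after absorption, since $\lambda>\sqrt2g$. The first such point lies at distance $y\ge0.9\Delta>x$ to the right of $b$. Lemma 6(ii) now gives $\lambda\le4g<\tau$, a contradiction. ∎

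**Proof of Proposition 2.** Let $S$ be $\tau'$-flat, with $\tau'\in\{\tau,22\tau\}$. Let $x$ be the distance from $\eta_k$ to $S\cup\{0,T\}$.

If $x\ge q$, intersect the interval isolating $\eta_k$ with the segment containing $\eta_k$. Evaluating the CUSUM at $\eta_k$ gives
$$(\kappa_k/2)\sqrt{\min(x,\Delta/10)/2}-\sqrt2\gamma\le\tau'.$$
Hence $x\le(7\tau'/\kappa_k)^2<\Delta/10$. If $x<q$, the same bound follows from (3). So $S$ contains a separate point this close to each change point.

The WBS output is $\tau$-flat. Keep only its point nearest to each $\eta_k$. On each resulting segment, absorbing at most two change points leaves a constant mean and noise of level $\gamma+14\tau\le15\tau$. By (5), these $K$ points form a $22\tau$-flat set. The bound above with $\tau'=22\tau$ finishes the proof. ∎

## Appendix C. Proofs of Theorem 3 and Corollary 4

**Lemma 9.** *In each model there are laws $Q_\theta$, $|\theta|\le2\kappa$, and functions $\mu,v$ with $\sup_{\mathcal Z}|v|\le1$, such that:*

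*(a) Under $Q_\theta$, $\mathbb EY=\mu+\theta v$. A change from $Q_\theta$ to $Q_{\theta'}$ has size $|\theta-\theta'|$.*

*(b) $\mathrm{KL}(Q_\theta\|Q_0)\le C_0\theta^2/\sigma^2$.*

*(c) Let $\mathcal U$ be the set of functionals $u(y)=\pm y(z)$, $z\in\mathcal Z$, with $u(v)\ge1/4$. For an i.i.d. sample of size $j$ from $Q_\theta$,*
$$\mathbb E\sup_{u\in\mathcal U}\Big|u\Big(\sum_{i\le j}\varepsilon_i\Big)\Big|\le C_0\sigma\sqrt j.$$

*Proof.* In Model 3, take $Q_\theta=N(\theta,1)$.

In Model 2, fix two sample points whose functions $y_0,y_1$ are at distance $a_0>0$. Let $Q_\theta$ give them masses $1/2-\theta/a_0$ and $1/2+\theta/a_0$, and take $v=(y_1-y_0)/a_0$. The noise is a bounded scalar multiple of $v$, so (c) holds. Bounding the divergence by $\chi^2$ gives (b).

In Model 1, fix a $(C_{\rm Lip}/2)$-Lipschitz density $f_0$ that is a positive constant on the unit ball. Let $\psi$ be the difference of two disjointly supported conical bumps in that ball, each of height $1$ and radius $4\kappa/C_{\rm Lip}$. For small $\kappa_0$, the functions $f_0+\theta\psi$ are $C_{\rm Lip}$-Lipschitz densities. Property (a) holds with $v$ the smoothed version of $\psi$. Property (b) follows from $\chi^2\le C\theta^2\kappa^p$.

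For (c) we use a standard bound (van der Vaart and Wellner, 1996, Theorems 2.7.11 and 2.14.2). Suppose that $|g_\zeta|\le F$ and $|g_\zeta-g_{\zeta'}|\le|\zeta-\zeta'|F$ for all $\zeta,\zeta'$ in a subset of $\mathbb R^p$ of bounded diameter. Then, for an i.i.d. sample,
$$\mathbb E\sup_\zeta\Big|\sum_{i\le j}\{g_\zeta(X_i)-\mathbb Eg_\zeta\}\Big|\le C\sqrt{j\,\mathbb EF^2}.$$
The support of $v$ lies in two balls of radius $Ch$. Apply the bound on each ball, with $\zeta=z/h$ and with $F$ equal to $Ch^{-p}$ on a ball of radius $C'h$ and zero elsewhere. Then $\mathbb EF^2\le C\sigma^2$. ∎

**Lemma 10.** *There are constants $A,p_0>0$ such that an i.i.d. sample from $Q_0$ of size $j\ge A^2\sigma^2/\kappa^2$ satisfies*
$$\mathbb P\Big\{\inf_{u\in\mathcal U}u\Big(\sum_{i\le j}(Y_i-\mu)\Big)\ge\sigma\sqrt j\Big\}\ge p_0.$$

*Proof.* Call the event $E$. Put $A=8C_0+4$ and $\theta=A\sigma/\sqrt j\le\kappa$. Lemma 9(c) and Markov's inequality give $Q_\theta^j(E)\ge1/2$. By Lemma 9(b) and data processing,
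$$C_0A^2\ge\mathrm{KL}(Q_\theta^j\|Q_0^j)\ge\tfrac12\log\{1/Q_0^j(E)\}-\log2.$$
This bounds $Q_0^j(E)$ below by a constant. ∎

**Proof of Theorem 3.** Let $(\eta,\eta']$, with $\eta'=\eta+\Delta$, be centred in $J$ up to rounding. Put $a=48\kappa/\sqrt R$. Take $P_t=Q_{\theta_t}$, where the successive levels of $\theta$ are
$$\text{WBS:}\quad a,\ \ a-\kappa,\ \ a+\kappa,\ \ 0,\ \ -a-\kappa,\ \ -a+\kappa,\ \ -a;$$
$$\text{BS:}\quad0,\ \ \kappa,\ \ 0,\ \ -\kappa,\ \ 0.$$
The middle level occupies $(\eta,\eta']$. All levels except the first and last have length $\Delta$.

The constant $C_\delta$ is chosen last. It makes $R$ as large, and $\gamma/(\sigma\sqrt R)$ as small, as we need. In particular $a\le\kappa/3$, so the laws are well defined and Assumption 1 holds. From $m\le\Delta$,
$$\kappa\sqrt{\Delta_*}\ge\sigma R^{3/2}\ge20\gamma,\qquad\frac{\sigma}{\sqrt\Delta}\le\frac{\sigma}{\sqrt m}=\kappa R^{-r/2}\le\frac{a}{48R}.\tag{8}$$
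Lemma 5 applies, and we work on $\mathcal A$. There (3) gives $\|v\|\ge1/2$.

Let $b$ be a maximizing point in the first step, on a candidate $(s,e]$, with value $\lambda$. Choose a signed evaluation $u$ at a point of $\mathcal D$ with $u(Z_b)=\lambda w(b)$; the supremum is attained in each model. Put $\ell_1=b-s$ and $\ell_2=e-b$. Let $\bar Y_1,\bar Y_2$ and $\bar\theta_1,\bar\theta_2$ be the averages over $(s,b]$ and $(b,e]$, and put $\Xi=(\bar Y_1+\bar Y_2)/2$.

Reversing time and changing the signs of $\theta$ and $v$ preserves the construction. It therefore suffices to treat the change points up to $\eta$, with failure probability $\delta/2$. We may assume that $\eta-3\Delta\le b\le\eta+\Delta/2$, since otherwise $b$ is farther than $\Delta/2$ from all of them.

Put $G=\sum_{b<i\le\eta}\theta_i$, which is zero if $b\ge\eta$. For both signals,
$$G\ge a(\eta-b)_+.\tag{9}$$

**Step 1.** We show that, for an absolute constant $C_1\ge1$,
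$$\min(\ell_1,\ell_2)\ge\frac L{400},\qquad u\in\mathcal U,\qquad|u(\Xi-\mu)|\le C_1\Big(\frac{\sigma}{\sqrt m}+\frac GL\Big).\tag{10}$$
Let $\Theta=w(b)(\bar\theta_1-\bar\theta_2)$. By (5),
$$u(v)\Theta\ge\lambda-\sqrt2\gamma,\qquad\lambda\ge|\Theta|/2-\sqrt2\gamma.\tag{11}$$
Hence $\Theta\ge12\gamma$ implies $u(v)\ge1/4$, that is, $u\in\mathcal U$. Once the first claim in (10) is known, the noise contributes at most $20\gamma/\sqrt L\le\sigma/\sqrt m$ to $|u(\Xi-\mu)|$. For the third claim it then suffices to bound $|\bar\theta_1+\bar\theta_2|$.

*WBS.* Cut an interval containing $J$ at $\eta$. Both sides have length at least $L/3$, and their averages of $\theta$ differ by at least $a$. Since $a\sqrt L=48\kappa\sqrt\Delta$, (8) gives
$$\lambda\ge\tfrac12a\sqrt{L/6}-\sqrt2\gamma\ge a\sqrt L/6.$$
By (11), $|\Theta|\ge a\sqrt L/7$.

The signal is the sum of the decreasing step function with levels $a,0,-a$ and a vector of Euclidean norm $2\kappa\sqrt\Delta=a\sqrt L/24$. The CUSUM weights have unit Euclidean norm, so
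$$-a\sqrt L/24\le\Theta\le2a\,w(b)+a\sqrt L/24.$$
Thus $\Theta\ge a\sqrt L/7\ge12\gamma$ and $w(b)\ge\sqrt L/20$. As $w(b)^2\le\min(\ell_1,\ell_2)$, the first two claims follow. In particular, $(s,e]$ contains all the change points. Therefore
$$\bar\theta_1=a+\frac{a(\eta-b)-G}{\ell_1},\qquad\bar\theta_2=-a+\frac{a(\eta'-b)+G}{\ell_2}.$$
So $|\bar\theta_1+\bar\theta_2|\le400(7a\Delta+2G)/L$. Since $a\Delta/L=48\sigma/\sqrt m$, the third claim follows.

*BS.* Here $\ell_1,\ell_2\ge T/3$ and $|\ell_1-\ell_2|\le8\Delta$. Moreover, $0\le G\le\kappa\Delta$ and
$$\bar\theta_1=(\kappa\Delta-G)/\ell_1,\qquad\bar\theta_2=-(\kappa\Delta-G)/\ell_2.$$
So $\Theta\ge0$ and $|\bar\theta_1+\bar\theta_2|\le36\kappa/R^2=36\sigma/\sqrt m$. Cutting at $\eta$ gives $\lambda\ge\kappa\sqrt{\Delta/R}-\sqrt2\gamma$. By (8) and (11), $\Theta\ge12\gamma$. This proves (10).

**Step 2.** We derive a necessary condition for $b$ to be a maximizer. Let $t>b$ with $\eta\le t\le\eta'$. By (10), $t$ is admissible. Concavity of $w$ gives
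$$u(Z_t)\le\lambda w(t)\le u(Z_b)+\lambda w'(b)(t-b).$$
We have $\lambda=w(b)\,u(\bar Y_1-\bar Y_2)$ and $w'(b)=(\ell_2-\ell_1)/\{2(e-s)w(b)\}$. Hence $u(\bar Y)+\lambda w'(b)=u(\Xi)$, and the last display becomes
$$\sum_{b<i\le t}u(Y_i-\Xi)\le0.$$
The left side equals $u(v)G+u\{\varepsilon((b,t])\}-(t-b)\,u(\Xi-\mu)$. Using (10), $t-b\le4\Delta$ and $R\ge32C_1$, we obtain
$$G/8+u\{\varepsilon((b,t])\}\le C_1(t-b)\,\sigma/\sqrt m.\tag{12}$$

Suppose that $b\le\eta-\Delta/2$, and take $t=\eta$. Then (2), (8), (9) and (12) give
$$\frac a8\le\frac{\sqrt2\gamma}{\sqrt\Delta}+\frac{C_1\sigma}{\sqrt m}\le\Big(\frac{\sqrt2\gamma}{\sigma}+C_1\Big)\frac{a}{48R},$$
which is false. So $b$ is farther than $\Delta/2$ from every change point before $\eta$.

**Step 3.** We show that $b$ is not close to $\eta$. Choose an integer $N$, and then an integer $H\ge2$, such that
$$(1-p_0)^N+20NC_0/\sqrt H\le\delta/2.$$
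Put $c_*=H^{-N}/(32C_1^2)$, $j_0=\lfloor c_*m\rfloor$ and $j_i=H^ij_0$. Then $j_N\le m/(32C_1^2)\le\Delta$. For large $C_\delta$ we have $j_0\ge\max(q,A^2\sigma^2/\kappa^2)$, because $\kappa\le\sigma$ and $q\le1+\gamma^2/\kappa^2$.

The blocks $(\eta+j_{i-1},\eta+j_i]$, $1\le i\le N$, are independent samples from $Q_0$. By Lemma 10, except with probability $(1-p_0)^N$, one of them satisfies
$$\inf_{u\in\mathcal U}u\{\varepsilon((\eta+j_{i-1},\eta+j_i])\}\ge\sigma\sqrt{j_i/2}\ge0.7\,\sigma\sqrt{j_i}.$$

Next consider the noise sums over intervals of length at most $j_{i-1}$ with an endpoint at $\eta$. Apply Lemma 9(c) and Doob's maximal inequality on each side of $\eta$. Except with probability $20NC_0/\sqrt H$, for every $i\le N$ and $u\in\mathcal U$, the value of $|u|$ at each such sum is at most $0.1\,\sigma\sqrt{j_i}$.

If $|b-\eta|\le j_0$, then $\varepsilon((b,\eta+j_{i-1}])$ is a sum or difference of two such terms. So, outside an event of probability $\delta/2$, for some $i$ the left side of (12) at $t=\eta+j_i$ is at least $\sigma\sqrt{j_i}/2$. The right side is at most $2C_1j_i\sigma/\sqrt m$. This forces $j_i\ge m/(16C_1^2)$, a contradiction.

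Together with the mirror argument, this shows that $b$ is farther than $c_*m$ from every change point. Part (i) follows for any $c_\delta\le c_*$.

**Step 4.** We prove (ii) on the same event. Suppose that some $\tau$ gives $\widehat K=K$ with all errors at most $\Delta/4$. The first cut is then accepted, so $\tau<\lambda$.

The partial sums of $\theta$ are at most $\kappa\Delta$ in absolute value, and they vanish outside $[T/3,2T/3]$. On that range $w^2\ge2T/9$. By (5) and (8),
$$\tau<\lambda\le3\kappa\sqrt{\Delta/R}.\tag{13}$$

The first cut $b$ lies at a distance $x\in(c_*m,\Delta/4]$ from some $\eta_k$, and $x\ge q$. By symmetry, suppose that $b<\eta_k$. The final segment starting at $b$ extends at least to $\eta_k+3\Delta/4$. On it, both $\eta_k$ and $\eta_k+x$ are admissible, and all CUSUM values are at most $\tau$. For this segment,
$$2Z_{\eta_k}-Z_{\eta_k+x}=\sum_{b<i\le\eta_k}Y_i-\sum_{\eta_k<i\le\eta_k+x}Y_i.$$
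Taking norms gives $x\kappa/2-2\gamma\sqrt x\le4\tau\sqrt x$. Hence
$$\tau\ge\kappa\sqrt x/8-\gamma/2\ge\sqrt{c_*}\,\sigma R^2/10.$$
With (13), this gives $\kappa^2\Delta>c_*\sigma^2R^5/900$. So the theorem holds with $c_\delta=c_*/900$. ∎

**Proof of Corollary 4.** There are at most $TL$ intervals of length at most $L$. At least $c\Delta^2$ of them isolate a given change point. At least $cL^2$ of them contain the central interval $J$ of length $\lfloor L/2\rfloor$. So, with probability tending to one, $\mathcal J$ is isolating and has a member containing $J$.

(i) Take $\gamma_*=\max(\omega\sigma\sqrt\Lambda,\gamma/R)$, with $\omega\to\infty$ slowly. We claim that $\kappa^2\Delta/(\gamma_*^2R^{2r-3})\to\infty$. If the first term in the maximum is the larger, this follows from $\rho/\Lambda\to\infty$. Otherwise $R=O(\sqrt{\log T})$. In that case $\gamma_*^2R^{2r-3}=O(\sigma^2\log^{5/2}T)$, while $\kappa^2\Delta=\kappa^2L/R\ge c\sigma^2\log^{13/2}T$.

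Hence Theorem 1(ii) applies for large $T$, and $\max_kd_k=o(\Delta)$. Lemma 5 gives $\mathbb P(\mathcal A\cap\mathcal B)\to1$, where in Model 1 we use $\gamma_*\ge\gamma$. If $R^2\ge\log T$, then $\gamma_*=O(\omega\sigma\sqrt\Lambda)$. Since $\omega$ may grow arbitrarily slowly, the stated rate follows.

(ii) A signal with spacing $\Delta'\ge\Delta$ also satisfies Assumption 1. Let $L'=\lfloor L/2\rfloor$ for WBS and $L'=T$ for BS. Put
$$S=\kappa^2L'/\sigma^2,\qquad\Delta'=\max\big\{\Delta,\lceil L'S^{-1/(r+1)}\rceil\big\},\qquad R'=L'/\Delta'.$$
Then $m'=\sigma^2(R')^r/\kappa^2\le\Delta'$.

For WBS, $\rho\asymp S/R^4\to0$. It follows that $R'\asymp S^{1/4}$ and $m'\asymp\Delta'$, and that $\Delta'/\Delta\to\infty$.

For BS, $\rho=S/R^6\to0$ and $R'\asymp\min(R,S^{1/5})$. It follows that $\kappa^2\Delta'/\{\sigma^2(R')^5\}=S/(R')^6\to0$.

In both cases $R'/\log T\to\infty$, since $S\ge c\log^7T$. Apply Theorem 3(i) for WBS and Theorem 3(ii) for BS, with spacing $\Delta'$. The signal does not depend on $\delta$, so we may let $\delta\downarrow0$. ∎
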